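\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Nonlinear stochastic equations with multiplicative noise]{Existence and convergence for nonlinear stochastic equations with multiplicative noise: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbu, Brze\'zniak, Hausenblas and Tubaro stated an existence, uniqueness and convergence theorem for
$dX+A(t)X\,dt\ni\sum_jB_j(t)X\circ d\beta_j+f\,dt$ in a triple $V\subset H\subset V'$. Here the $B_j(t)$ are commuting skew-adjoint operators and $A(t)$ is the subdifferential of a convex potential with lower and upper growth exponents $p_1\le p_2$. We show that the statement is false for every pair $p_1<p_2$. With its implicit hypotheses made explicit, we prove it for $p_1=p_2$, and for $p_1<p_2$ under a comparability condition on the potential. The proof is short. It starts from an ordinary differential equation with Lipschitz coefficients, and one passage to the limit gives existence, measurability and convergence. The convergence is in fact uniform in $H$.
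\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the It\^o equation
\begin{equation}\label{ito}
dX+A(t)X\,dt-\tfrac12\sum_{j=1}^NB_j^2(t)X\,dt\ni\sum_{j=1}^NB_j(t)X\,d\beta_j+f\,dt,\qquad X(0)=x,
\end{equation}
on $[0,T]$. The operator $A(t)$ is a possibly multivalued subdifferential from $V$ to $V'$, the $B_j(t)$ generate commuting unitary groups on the pivot space $H$, and $\beta$ is an $N$-dimensional Brownian motion with respect to a filtration satisfying the usual conditions. Put
\[
G(t,b)=e^{b_1B_1(t)}\cdots e^{b_NB_N(t)}\quad(b\in\R^N),\qquad U(t)=G(t,\beta(t)).
\]
The substitution $X=Uy$, which goes back to Doss \cite{Do} and Sussmann \cite{Su}, leads to the random equation
\begin{equation}\label{rde}
y'+U^{-1}A(t)Uy+\Gamma(t)y\ni U^{-1}f,\qquad y(0)=x,
\end{equation}
where $\Gamma(t)=\Gamma(t,\beta(t))$ and
\begin{equation}\label{gamma}
\Gamma(t,b)=\int_0^1G(t,-rb)\,\big(b\cdot\dot B(t)\big)\,G(t,rb)\,dr .
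\end{equation}
Given approximating data and $C^1$ paths $\beta^n$ starting at $0$, the same substitution transforms
\begin{equation}\label{wz}
X_n'+A_n(t)X_n\ni\sum_{j=1}^NB_j^n(t)X_n\dot\beta_j^n+f_n,\qquad X_n(0)=x,
\end{equation}
into an equation \eqref{rde}$_n$ of the form \eqref{rde}.

The main result of Barbu, Brze\'zniak, Hausenblas and Tubaro \cite[Theorems 2.1--2.3]{BBHT} asserts that these equations have unique solutions, continuous in $H$ and progressively measurable, and that $y_n\to y$ and $X_n\to X$ weakly. The linear case is due to Brze\'zniak, Capi\'nski and Flandoli \cite{BCF}; related nonlinear equations are treated in \cite{BR,CT}.

That result cannot be proved as printed. When the two growth exponents of the potential differ, a continuous solution may fail to exist, even without noise (Theorem \ref{t4}). The step that fails is the integration by parts in \cite[(3.16), (3.17)]{BBHT}. We therefore prove a corrected version, Theorems \ref{t1}--\ref{t3}, and list every departure from the printed statement in Remark \ref{diff}.

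The argument of \cite{BBHT} solves a convex control problem, computes its value by a duality theorem, obtains measurability from an iteration for the Euler--Lagrange system, and then treats convergence separately. We use instead an energy identity (Lemma \ref{energy}) and one limit lemma (Lemma \ref{limit}). Applied to a regularized equation, solved by Picard iteration, the limit lemma gives existence and measurability. Applied to \eqref{rde}$_n$, it gives convergence.

The ingredients have a long history. The functional $J$ below is that of Brezis and Ekeland \cite{BE} and Nayroles \cite{Na}, used also in \cite{BBHT}. Deducing stability from its lower semicontinuity is an idea found in Stefanelli \cite{St} and Visintin \cite{Vi}. For equal exponents the energy identity is classical \cite{Li}, and our proof starts from the same polarization as Krylov's \cite{K2}. For time-independent potentials of general growth, Menovschikov, Molchanova and Scarpa \cite{MMS} combine a chain rule with the Yosida approximation. The counterexample is an energy cascade, a familiar mechanism in fluid and transport models (see, e.g., \cite{CL}). In it the solution is chosen before the operator, as in Fackler \cite{Fa}.

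\subsection*{Notation}
The norms of $V$, $H$, $V'$ are $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$, and the pairing $\lb\cdot,\cdot\rb$ extends the scalar product $(\cdot,\cdot)$ of $H$. We write $p=p_1$, $q=p_2$, $L^p(V)=L^p(0,T;V)$, $C(H)=C([0,T];H)$ and $b\cdot B=\sum_jb_jB_j$. Conjugate exponents are $p'$, $q'$. Facts on convex functions are collected in Appendix \ref{app}.

\section{The main results}

The following assumptions are made for every $\omega$, with constants that may depend on $\omega$. The first six are those of \cite{BBHT}; see Remark \ref{diff} for the last clause of (v).

\smallskip\noindent\textbf{(i)} \emph{$V$ is a separable reflexive real Banach space, continuously and densely embedded in the real Hilbert space $H$.}

\smallskip\noindent\textbf{(ii)} \emph{$A(t)=\partial\psi(t,\cdot)$, where $\psi(t,\cdot)$ is convex and lower semicontinuous on $V$ and, with $\alpha_i>0$ and $1<p\le q<\infty$,}
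\begin{equation}\label{growth}
\gamma_1+\alpha_1\|v\|^p\le\psi(t,v)\le\gamma_2+\alpha_2\|v\|^q .
\end{equation}

\noindent\textbf{(iii)} \emph{$\psi(t,-v)\le C_1\psi(t,v)+C_2$.}

\smallskip\noindent\textbf{(iv)} \emph{$\psi(\cdot,v)$ is progressively measurable for each $v\in V$.}

\smallskip\noindent\textbf{(v)} \emph{The $B_j(t)$ are deterministic skew-adjoint operators in $H$ whose domains contain $V$, and $B_j\in C^1([0,T];L(V,H))$. For each $t$ the groups $e^{sB_j(t)}$ commute and restrict to $C_0$-groups on $V$. The norm of $G(t,b)$ in $L(V)$ is bounded on bounded sets of $(t,b)$.}

\smallskip\noindent\textbf{(vi)} \emph{$f$ is progressively measurable and $f\in L^{p'}(V')$.}

\smallskip\noindent\textbf{(vii)} \emph{For each $R$ there is $K$ such that}
\[
\psi(r,G(r,b)v)\le K\big(1+|\psi(s,v)|\big),\qquad r,s\in[0,T],\ |b|\le R,\ v\in V .
\]

If $p=q$, then (vii) follows from \eqref{growth} and (v). We extend the operators by duality:
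\[
\lb G(t,b)w,v\rb=\lb w,G(t,-b)v\rb,\qquad \lb S\eta,v\rb=-(\eta,Sv),
\]
for $w\in V'$, $\eta\in H$ and $S=B_j(t)$ or $\Gamma(t,b)$. In particular $B_j^2(t)\in L(V,V')$.

By a solution of \eqref{rde} we mean a function which satisfies it a.e., takes the value $x$ at $0$, and obeys
\begin{gather}
y\in L^p(V)\cap C(H)\cap W^{1,q'}([0,T];V'),\label{class}\\
\lb y',y\rb\in L^1(0,T).\label{finite}
\end{gather}
If $p=q$, then \eqref{finite} follows from \eqref{class}.

\begin{Theorem}\label{t1}
Assume {\rm(i)--(vii)} and let $x\in H$. For each $\omega$, equation \eqref{rde} has exactly one solution $y$. The process $y$ is progressively measurable.
\end{Theorem}

We say that $A_n(t)\to A(t)$ in the graph sense if each point of the graph of $A(t)$ is a strong limit in $V\times V'$ of points of the graphs of $A_n(t)$.

\begin{Theorem}\label{t2}
Let $(\psi,B,f)$ and $(\psi_n,B^n,f_n)$ satisfy {\rm(i)--(vii)}, with the constants in \eqref{growth} and the bounds on the groups in {\rm(v)} independent of $n$. Suppose that, for a given $\omega$,
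\begin{gather}
\beta^n\to\beta\text{ uniformly},\qquad A_n(t)\to A(t)\text{ in the graph sense for a.e. }t,\notag\\
B_j^nv\to B_jv\text{ in }C^1([0,T];H)\quad(v\in V),\notag\\
f_n\to f\text{ in }L^{p'}(V'),\label{fn}\\
G_n(t,b_n)v\to G(t,b)v\text{ in }V\quad(v\in V,\ t\in[0,T],\ b_n\to b).\label{Gn}
\end{gather}
Then $y_n\to y$ strongly in $C(H)$ and weakly in $L^p(V)$.
\end{Theorem}

Both theorems are proved path by path, and apply to arbitrary continuous signals $\beta$, $\beta^n$.

A solution of \eqref{ito} is a progressively measurable process $X$ with paths in $C(H)\cap L^p(V)$ and with the following property. There is a progressively measurable $\xi(t)\in A(t)X(t)$ (a.e.) such that $\lb\xi,X\rb\in L^1(0,T)$ a.s., and the integrated form of \eqref{ito}, with $\xi$ in place of $AX$, holds when tested against any $v\in V$. The integrability condition implies $\xi\in L^{q'}(V')$ by \eqref{growth}, and is automatic if $p=q$. Solutions of \eqref{wz} are defined in the same way, path by path.

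\begin{Theorem}\label{t3}
Under {\rm(i)--(vii)}, the unique solutions of \eqref{ito} and \eqref{wz} are $X=Uy$ and $X_n=U_ny_n$. If the hypotheses of Theorem \ref{t2} hold a.s., then a.s.\ $X_n\to X$ strongly in $C(H)$ and weakly in $L^p(V)$.
\end{Theorem}

Assumption (vii) cannot simply be omitted.

\begin{Theorem}\label{t4}
For any $1<p<q<\infty$ there are deterministic data satisfying {\rm(i)--(vi)}, with $B_j=0$, $f=0$, $x\in V$ and $V$ compactly embedded in $H$, such that no function in the class \eqref{class} satisfies \eqref{rde}.
\end{Theorem}

\begin{Remark}\label{diff}
The differences from \cite[Theorems 2.1--2.3]{BBHT} are as follows.

(a) Three hypotheses used there without being stated are written out. These are the bound on $G$ in $L(V)$, the uniformity of the constants in $n$, and \eqref{Gn}. Condition \eqref{Gn} is automatic when $B^n=B$, and in general cannot be dropped (Section \ref{sharp}). The convergence of $B_j^nv$ is required only for $v\in V$, as $B_j$ is unbounded in $H$.

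(b) If $p<q$, we add (vii) and claim uniqueness only among solutions of finite energy, as in \eqref{finite}. We also use the exponent $p'$ in \eqref{fn}, since the printed exponent $q'$ is insufficient (Section \ref{sharp}). None of this is a restriction when $p=q$.

(c) For $N=1$, formula \eqref{gamma} agrees with \cite[(1.3)]{BBHT}. For $N>1$ the latter is a sum of one-parameter integrals, which need not equal $G^{-1}\partial_tG$. Our proofs of Theorems \ref{t1} and \ref{t2} apply to either formula, while Theorem \ref{t3} needs \eqref{gamma}.

(d) Our convergence is uniform in $H$, and not merely weak-star in $L^\infty(H)$.
\end{Remark}

\section{Proofs}

We first record the properties of $G$. For $v\in V$, differentiation of $r\mapsto G(t',(1-r)b)G(t,rb)v$ gives
\[
G(t',b)v-G(t,b)v=\int_0^1G(t',(1-r)b)\,b\cdot\big(B(t')-B(t)\big)\,G(t,rb)v\,dr .
\]
Hence $(t,b)\mapsto G(t,b)v$ is Lipschitz in $H$ on bounded sets, $G$ is jointly strongly continuous on $H$, and
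\begin{equation}\label{dG}
\partial_tGv=G\,\Gamma v,\qquad \partial_{b_j}Gv=B_jGv=GB_jv .
\end{equation}
The operator $\Gamma(t,b)$ is skew-symmetric on $V$ and locally bounded in $L(V,H)$. Since $H$ is dense in $V'$, Pettis' theorem shows that a $V$-valued map measurable in $H$ is measurable in $V$. This applies to $G(t,b)v$.

Fix $\omega$ and put
\[
\varphi(t,v)=\psi(t,U(t)v)-\lb f(t),U(t)v\rb .
\]
Then \eqref{rde} reads $y'+\Gamma y+u=0$ with $u\in\partial\varphi(t,y)$. There are constants $c,C$ such that, with $k=C(1+\|f\|_*^{p'})\in L^1(0,T)$,
\begin{gather}
\begin{aligned}
c^{-1}\|v\|^p-k(t)&\le\varphi(t,v)\le c\|v\|^q+k(t),\\
c^{-1}\|w\|_*^{q'}-k(t)&\le\varphi^*(t,w)\le c\|w\|_*^{p'}+k(t),
\end{aligned}\label{bounds}\\
\varphi(r,\pm v)\le c|\varphi(s,v)|+k(r)+k(s).\label{compare}
\end{gather}
Indeed, let $\tilde\psi=\psi-\gamma_1+1\ge1+\alpha_1\|\cdot\|^p$. By Young's inequality, $\varphi(t,v)$ lies between $\frac12\tilde\psi(t,Uv)-k$ and $\frac32\tilde\psi(t,Uv)+k$, after a suitable choice of $C$. This gives the first line of \eqref{bounds}, and conjugation gives the second. Using (iii) once and (vii) twice, we have
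\[
\tilde\psi(r,\pm U(r)v)\le C'\tilde\psi(s,v)\le C''\tilde\psi(s,U(s)v),
\]
which gives \eqref{compare} once $c$ and $C$ are enlarged.

Call $(y,u)$ \emph{admissible} if $y\in L^p(V)\cap L^\infty(H)$, $u\in L^{q'}(V')$, the functions $\varphi(\cdot,y)$ and $\varphi^*(\cdot,u)$ are integrable, and
\begin{equation}\label{lin}
y(t)=x-\int_0^t(u+\Gamma y)\,ds\quad\text{in }V'.
\end{equation}
Since $\Gamma y\in L^\infty(V')$, such a $y$ belongs to $W^{1,q'}([0,T];V')$ and is weakly continuous in $H$. Set
\[
J_t(y,u)=\tfrac12|y(t)|^2-\tfrac12|x|^2+\int_0^t\big(\varphi(s,y)+\varphi^*(s,u)\big)ds .
\]

\begin{Lemma}\label{energy}
If $(y,u)$ is admissible, then $y\in C(H)$, $\lb u,y\rb\in L^1(0,T)$, and
\[
J_t(y,u)=\int_0^t\big(\varphi(s,y)+\varphi^*(s,u)-\lb u,y\rb\big)ds,\qquad t\in[0,T].
\]
\end{Lemma}

\begin{proof}
Fenchel's inequality, \eqref{compare} and the bound $|(\Gamma(r)y(r),y(s))|\le C\|y(r)\|$ yield a nonnegative $h\in L^1(0,T)$ such that
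\begin{equation}\label{maj}
|\lb y'(r),y(s)\rb|\le h(r)+h(s)
\end{equation}
for all $r,s$ outside a null set. For a.e.\ $s$,
\begin{equation}\label{quot}
\frac{|y(s+\delta)|^2-|y(s)|^2}{\delta}=\Big\lb\frac1\delta\int_s^{s+\delta}y'\,dr,\ y(s)+y(s+\delta)\Big\rb .
\end{equation}
As $\delta\downarrow0$, the right side converges in measure to $2\lb y',y\rb=-2\lb u,y\rb$. By \eqref{maj} it is dominated by $\frac2\delta\int_s^{s+\delta}h+h(s)+h(s+\delta)$, which converges in $L^1_{\rm loc}$. So the convergence holds in $L^1_{\rm loc}$, and $|y|^2$ equals a.e.\ an absolutely continuous function $e$ on $[0,T]$ with $e'=-2\lb u,y\rb$.

Now fix any $t\in[0,T]$. For a.e.\ $s$, \eqref{maj} gives
\[
|(y(t),y(s))-e(s)|=\Big|\int_s^t\lb y'(r),y(s)\rb\,dr\Big|\le\Big|\int_s^th\,dr\Big|+|t-s|\,h(s).
\]
Since $h$ is integrable and $1/|t-s|$ is not, there is a sequence of such points $s\to t$ with $|t-s|h(s)\to0$. Weak continuity then gives $|y(t)|^2=e(t)$. This is the asserted identity. It also shows that $|y|$ is continuous, so that $y\in C(H)$.
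\end{proof}

This lemma is the only use we make of (iii) and (vii). The theorems therefore remain true whenever its conclusion holds for the data concerned.

The integrand in Lemma \ref{energy} is nonnegative and vanishes exactly when $u\in\partial\varphi(s,y)$. Conversely, a solution of \eqref{rde} gives an admissible pair by \eqref{finite} and \eqref{bounds}. Thus $J_t\ge0$, and \emph{the solutions of \eqref{rde} correspond to the admissible pairs with $J_t=0$ for all $t$}. Given two of them, their midpoint is admissible, and convexity gives
\[
0\le J_t\Big(\frac{y_1+y_2}2,\frac{u_1+u_2}2\Big)\le-\frac18|y_1(t)-y_2(t)|^2 .
\]
This proves uniqueness.

\begin{Lemma}\label{limit}
Let $\varphi_n(t,v)$ be measurable in $t$, convex in $v$, and satisfy \eqref{bounds} with the same $c,k$ as $\varphi$. Suppose that $\varphi_n(t,\cdot)\to\varphi(t,\cdot)$ and $\varphi_n^*(t,\cdot)\to\varphi^*(t,\cdot)$ pointwise for a.e.\ $t$. Let $\Gamma_n(t)\in L(V,H)$ satisfy $\Gamma_nv\to\Gamma v$ in $L^1(H)$ for $v$ in a dense set $D\subset V$. Let $y_n\in C(H)$, and let $z_n$, $u_n$ be measurable with values in $V$, $V'$, such that for all $t$ and $v\in D$
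\begin{gather}
(y_n(t),v)=(x,v)+\int_0^t\big((y_n,\Gamma_nv)-\lb u_n,v\rb\big)ds,\label{weak}\\
\tfrac12|y_n(t)|^2+\int_0^t\big(\varphi_n(s,z_n)+\varphi_n^*(s,u_n)+n|y_n-z_n|^2\big)ds=\tfrac12|x|^2 .\label{bal}
\end{gather}
Then \eqref{rde} has a solution $y$, $y_n\to y$ in $C(H)$, and $z_n\to y$ weakly in $L^p(V)$.
\end{Lemma}

\begin{proof}
By \eqref{bal} and \eqref{bounds}, $y_n$, $z_n$, $u_n$ are bounded in $C(H)$, $L^p(V)$, $L^{q'}(V')$ respectively, and $y_n-z_n\to0$ in $L^2(H)$. Along a subsequence, $z_n\rightharpoonup y$ and $u_n\rightharpoonup u$ in these spaces, and $y_n\to y$ weak-star in $L^\infty(H)$. Let $t_n\to t$. By \eqref{weak}, $y_n(t_n)$ converges weakly in $H$ to the right side of \eqref{lin}. So, after a change of $y$ on a null set, \eqref{lin} holds and $y_n(t_n)\rightharpoonup y(t)$.

We claim that
\begin{equation}\label{lsc}
\liminf_n\int_0^{t_n}\big(\varphi_n(s,z_n)+\varphi_n^*(s,u_n)\big)ds\ge\int_0^t\big(\varphi(s,y)+\varphi^*(s,u)\big)ds .
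\end{equation}
For simple functions $v(s)\in V$ and $w(s)\in V'$, the integrand on the left is at least $\lb w,z_n\rb-\varphi_n^*(s,w)+\lb u_n,v\rb-\varphi_n(s,v)$. By weak and dominated convergence, the left side of \eqref{lsc} is therefore at least
\[
\int_0^t\big(\lb w,y\rb-\varphi^*(s,w)+\lb u,v\rb-\varphi(s,v)\big)ds .
\]
Let $v(s)$, $w(s)$ maximize this integrand among the first $m$ terms of fixed dense sequences in $V$, $V'$. As $m\to\infty$, the integrand increases to $\varphi(s,y)+\varphi^*(s,u)$. Monotone convergence proves \eqref{lsc}.

By \eqref{bal} and \eqref{lsc}, the pair $(y,u)$ is admissible and
\[
\tfrac12|y(t)|^2\le\limsup_n\tfrac12|y_n(t_n)|^2\le\tfrac12|y(t)|^2-J_t(y,u).
\]
As $J_t\ge0$, we obtain $J_t(y,u)=0$ for all $t$, and $y_n(t_n)\to y(t)$ strongly. Thus $y$ is a solution. Since $t_n\to t$ was arbitrary and $y\in C(H)$, the convergence is uniform. By uniqueness, the whole sequence converges.
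\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Only existence and measurability remain. For $\eta\in H$, let $R_n(t,\eta)$ minimize $\varphi(t,v)+\frac n2|\eta-v|^2$ over $v\in V$, and let
\[
F_n(t,\eta)=n\big(\eta-R_n(t,\eta)\big)\in\partial\varphi(t,R_n(t,\eta))
\]
be the Yosida approximation. It is $n$-Lipschitz in $\eta$, and comparison with $v=0$ gives $|F_n(t,0)|^2\le4nk(t)$. It is the gradient of the minimum value, which is an infimum over a countable dense subset of $V$. Hence it is progressively measurable.

Let $P_n$ be the orthogonal projection of $H$ onto the span of the first $n$ terms of a dense sequence $D\subset V$. Then $\Gamma_n=P_n\Gamma P_n$ is skew-symmetric and bounded on $H$, uniformly in $t$, and $\Gamma_nv\to\Gamma v$ in $L^1(H)$ for $v\in D$. Picard iteration gives a progressively measurable solution of
\[
y_n'+\Gamma_ny_n+F_n(t,y_n)=0,\qquad y_n(0)=x .
\]
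With $z_n=R_n(t,y_n)$ and $u_n=F_n(t,y_n)$, we have \eqref{weak} and
\[
-\tfrac12\tfrac d{dt}|y_n|^2=(u_n,y_n)=\varphi(t,z_n)+\varphi^*(t,u_n)+n|y_n-z_n|^2 .
\]
So Lemma \ref{limit} applies with $\varphi_n=\varphi$. For every $\omega$, the whole sequence $y_n$ converges uniformly to the solution $y$, which is therefore progressively measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Subtracting their values at $0$, we may assume $\psi_n(t,0)=\psi(t,0)=0$. It suffices to treat subsequences along which $f_n\to f$ a.e., with a common majorant of $\|f_n\|_*$ in $L^{p'}(0,T)$. Then the functions
\[
\varphi_n(t,v)=\psi_n(t,U_nv)-\lb f_n,U_nv\rb,\qquad\varphi_n^*(t,w)=\psi_n^*(t,U_nw+f_n)
\]
satisfy \eqref{bounds} with common $c,k$. By \eqref{Gn}, $U_n(t)\to U(t)$ strongly on $V$, and hence on $V'$ by density and uniform boundedness. Lemma \ref{attouch} gives the pointwise convergence of $\varphi_n$ and $\varphi_n^*$.

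By the Banach--Steinhaus theorem, $B_j^n(t)$ and $\dot B_j^n(t)$ are bounded in $L(V,H)$ uniformly in $n$ and $t$. So \eqref{gamma}, \eqref{Gn} and dominated convergence give $\Gamma_nv\to\Gamma v$ in $L^1(H)$ for $v\in V$. The solutions $y_n$ satisfy \eqref{weak}, and by Lemma \ref{energy} they satisfy \eqref{bal} with $z_n=y_n$. Now apply Lemma \ref{limit}.
\end{proof}

It remains to justify the substitution $X=Uy$. Both directions are contained in the next lemma.

\begin{Lemma}\label{change}
Let $Z$ and $\zeta$ be progressively measurable, with paths in $C(H)\cap L^1(V)$ and $L^1(V')$. Let $\theta,\kappa\in\R$, and suppose that, tested against each $v\in V$,
\[
dZ=\Big(\zeta+\frac{\theta^2}2\sum_jB_j^2Z\Big)dt+\theta\sum_jB_jZ\,d\beta_j .
\]
Then $G(t,\kappa\beta(t))Z(t)$ satisfies the same equation, with $\theta$ replaced by $\theta+\kappa$ and $\zeta$ by $G(t,\kappa\beta)\big(\zeta+\Gamma(t,\kappa\beta)Z\big)$.
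\end{Lemma}

\begin{proof}
For deterministic $w$, Lipschitz in $H$ and bounded in $V$, we have
\begin{equation}\label{prod}
d(Z,w)=\lb dZ,w\rb+(Z,w')\,dt .
\end{equation}
This is clear when $w$ is a scalar $C^1$ function times a vector of $V$. It extends to $C^1([0,T];V)$ by density, and to the stated class by mollification in time.

Fix $v\in V$ and let $\Phi(t,b)=(G(t,b)Z(t),v)=(Z(t),G(t,-b)v)$. By \eqref{dG}, the $b$-derivatives are $\partial_j\Phi=-(GZ,B_jv)$ and, when $Z(t)\in V$, $\partial_i\partial_j\Phi=-(GB_iZ,B_jv)$. For each $b$, \eqref{prod} gives
\[
d\Phi=Q\,dt+M\cdot d\beta,\qquad Q=\lb G(\zeta+\Gamma Z),v\rb+\tfrac{\theta^2}2\Delta_b\Phi,\qquad M=\theta\nabla_b\Phi .
\]
We use the It\^o--Wentzell formula in the following form, a special case of \cite[Theorem 3.1]{K1}. Suppose that $\Phi$ is jointly continuous, and that $Q$, $M$, $\nabla M$, $\nabla\Phi$, $\nabla^2\Phi$ are continuous in $b$ for a.e.\ $(t,\omega)$. Suppose also that the supremum over any ball of $|Q|+|M|^2+|\nabla M|+|\nabla\Phi|^2+|\nabla^2\Phi|$ is a.s.\ integrable in $t$. Then
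\[
d\Phi(t,\kappa\beta(t))=\big(Q+\tfrac{\kappa^2}2\Delta\Phi+\kappa\operatorname{div}M\big)dt+(M+\kappa\nabla\Phi)\cdot d\beta .
\]
Here continuity follows from (v), and the supremum is at most $C(1+\|\zeta\|_*+\|Z\|+|Z|^2)$. The total coefficient of $\Delta\Phi$ is $(\theta+\kappa)^2/2$, and that of $\nabla\Phi$ is $\theta+\kappa$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $y$ solve \eqref{rde}. The process $u=-y'-\Gamma y$ is progressively measurable, since $y'$ is a.e.\ the limit of backward difference quotients. Lemma \ref{change} with $(\theta,\kappa)=(0,1)$ shows that $X=Uy$ solves \eqref{ito} with $\xi=Uu+f$.

Conversely, let $X$ solve \eqref{ito}. Apply the lemma with $(\theta,\kappa)=(1,-1)$ and $\zeta=f-\xi$. From \eqref{gamma} we have $G(t,-b)\Gamma(t,-b)G(t,b)=-\Gamma(t,b)$, so $y=U^{-1}X$ satisfies \eqref{rde}. The energy conditions correspond, because $\lb y',y\rb=\lb f-\xi,X\rb$. Uniqueness now follows from Theorem \ref{t1}. For \eqref{wz}, both implications follow path by path from \eqref{dG} and \eqref{prod}, with $w=U_n^{-1}v$ and $w=U_nv$.

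Finally, for $v\in V$ the maps $(t,b)\mapsto G_n(t,b)v$ are equi-Lipschitz in $H$ on bounded sets. Hence they converge locally uniformly in $H$, and by density the same holds for $v\in H$. Theorem \ref{t2} then gives $U_ny_n\to Uy$ in $C(H)$. Since $X_n$ is bounded in $L^p(V)$, it also converges weakly in that space.
\end{proof}

\begin{Remark}\label{compact}
If $V\subset H$ is compact, (i)--(vi) alone give, for each $\omega$, a solution that is only \emph{weakly} continuous in $H$. Take the approximations from the proof of Theorem \ref{t1}. The proof of Lemma \ref{limit} still yields an admissible limit $(y,u)$, and \eqref{lsc} holds on any subinterval. By compactness $y_n\to y$ in $L^{p'}(V')$, so
\[
\int_0^T|y_n|^2dt=\int_0^T\lb y_n,z_n\rb\,dt+o(1)\to\int_0^T|y|^2dt .
\]
Along a subsequence, $y_n(s)\to y(s)$ in $H$ for a.e.\ $s$. For these $s$, \eqref{bal} gives $J_{s+\delta}(y,u)\le J_s(y,u)$. Divide by $\delta$ and use the convergence in measure in \eqref{quot}, which does not need (vii). We obtain $\varphi(s,y)+\varphi^*(s,u)\le\lb u,y\rb$ a.e., that is, $u\in\partial\varphi(s,y)$.
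\end{Remark}

\section{Examples}

\subsection{A diffusion equation with two exponents}
Let $\mathcal O$ be a smooth bounded domain, $H=L^2(\mathcal O)$, and $V=W_0^{1,p}(\mathcal O)\subset L^q(\mathcal O)$ with $2\le p\le q$. Put
\[
\psi(t,v)=\int_{\mathcal O}\big(j(t,\nabla v)+|v|^q\big),\qquad B(t)v=a(t,\cdot)\cdot\nabla v .
\]
Here $j(t,r)$ is measurable in $t$, convex in $r$ and comparable to $1+|r|^p$. The field $a$ is smooth, divergence free and tangent to $\partial\mathcal O$. The group acts by volume-preserving diffeomorphisms of $\overline{\mathcal O}$. For bounded $b$, $\psi(t,G(t,b)v)$ is therefore comparable to $1+\|\nabla v\|_{L^p}^p+\|v\|_{L^q}^q$. So (vii) holds, and Theorems \ref{t1}--\ref{t3} apply.

\subsection{An equation without continuous solutions}
In the rest of this section, $H=\ell^2$ has basis $e_0,e_1,\dots$, and $V$ is defined by the norm $\|v\|^2=\sum_i4^iv_i^2$.

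\begin{proof}[Proof of Theorem \ref{t4}]
Fix $m$ with $p<m<q$. Take consecutive intervals $I_n$, $n\ge n_0\ge1$, of length $2^{-mn}$, filling $[0,t_*)$. For large $n_0$ we have $t_*<T$. On $I_n$ define
\[
y=\rho\,(\cos\vartheta\,e_n+\sin\vartheta\,e_{n+1}),
\]
where $\vartheta$ increases linearly from $0$ to $\pi/2$ and $\rho$ decreases linearly from $1+\frac1n$ to $1+\frac1{n+1}$. Put $y=0$ on $[t_*,T]$, and let $y'$ denote the right derivative. On $I_n$,
\[
-\lb y',y\rb\ge\frac{2^{mn}}{n(n+1)},\qquad\|y\|\le2^{n+2},\qquad\|y'\|_*\le5\cdot2^{(m-1)n}.
\]
Since $p<m$ and $(m-1)q'<m$, we may choose $n_0$ so large that
\begin{equation}\label{cascade}
-\lb y',y\rb\ge\|y\|^p+\|y'\|_*^{q'}\quad\text{on }[0,T].
\end{equation}
Define
\[
\psi(t,v)=\max\big\{\|v\|^p,\ |\lb y'(t),v\rb|-\|y'(t)\|_*^{q'}\big\}.
\]
This function is convex, continuous and even in $v$, and measurable in $t$. By Young's inequality, $\|v\|^p\le\psi(t,v)\le1+\|v\|^q$. So (i)--(vi) hold with $B_j=0$ and $f=0$. By \eqref{cascade}, the affine minorant $v\mapsto-\lb y'(t),v\rb-\|y'(t)\|_*^{q'}$ touches $\psi(t,\cdot)$ at $y(t)$. Hence $y'+\partial\psi(t,y)\ni0$.

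Suppose that $z$ belongs to the class \eqref{class} and satisfies the same equation, with $z(0)=x:=y(0)$. On $[0,t_1]$ with $t_1<t_*$, the derivative $y'$ is bounded, so $\psi\le C(1+\|v\|^p)$. Consequently $\|z'\|_*\le C(1+\|z\|^{p-1})$ there, and Theorem \ref{t1} with equal exponents gives $z=y$ on $[0,t_1]$. Thus $z=y$ on $[0,t_*)$. But $y(t)\rightharpoonup0$ and $|y(t)|\to1$ as $t\uparrow t_*$, which contradicts $z\in C(H)$.
\end{proof}

The curve $y$ belongs to $L^p(V)\cap W^{1,q'}([0,T];V')$ and satisfies \eqref{finite}, yet it loses the energy $1/2$ at time $t_*$. It thus contradicts the integration by parts used in \cite{BBHT}.

Accepting weakly continuous solutions does not restore well-posedness. Arrange the $I_n$ in reverse order, accumulating at $0$. On $I_n$, rotate $e_{n+1}$ into $e_n$ while $\rho$ decreases from $2-\frac1{n+1}$ to $2-\frac1n$. Then \eqref{cascade} holds again on $(0,t_*)$. For the corresponding $\psi$, both this curve and the zero function are weakly continuous solutions on $[0,t_*]$ with initial value $0$.

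\subsection{The hypotheses of the convergence theorem}\label{sharp}
Let $\psi_n=\psi=\frac12\|\cdot\|^2$, so that $Ae_i=4^ie_i$.

To test \eqref{fn}, take $p=2<q$, $x=0$, $B^n=B=0$ and $f_n=n4^n1_{[0,4^{-n}]}e_n$. Then $f_n\to0$ in $L^{q'}(V')$, but $|y_n(4^{-n})|=n(1-e^{-1})$. So $y_n$ is unbounded in $L^\infty(H)$, and $p'$ cannot be replaced by $q'$.

To test \eqref{Gn}, take $p=q=2$, $N=1$, $x=e_0$, $f_n=f=0$ and $B=0$, so that $y=e^{-t}e_0$. Let $B^n$ generate the rotation of $E_n=\operatorname{span}(e_0,e_n,e_{n+1})$ with angular speed $n$ about the axis
\[
a_n=(1-4^{-n})^{1/2}e_0+2^{-n}e_n,
\]
and let $B^n=0$ on $E_n^\perp$. The projection of $v$ on $E_n$ is within $3\cdot2^{-n}\|v\|$ of the axis. Hence $B^n\to0$ in $L(V,H)$ and $\|e^{sB^n}\|_{L(V)}\le13$.

Fix a path $\beta$ and smooth $\tilde\beta^n\to\beta$ starting at $0$. Put $\beta^n=\tilde\beta^n+\frac{2\pi}n\tau(m_nt)$, where $\tau$ is $2$-periodic with $\tau(t)=|t|$ on $[-1,1]$. Then $y_n$ solves a linear differential equation in $E_n$ with matrix $e^{-\beta^nB^n}Ae^{\beta^nB^n}$. For fixed $n$ and $m_n\to\infty$, this matrix converges weak-star in time to its average over all rotations about $a_n$, and the solutions converge uniformly. The average is symmetric and has $a_n$ as an eigenvector, with eigenvalue $(Aa_n,a_n)=2-4^{-n}$. Choosing $m_n$ large and rounding the corners of $\tau$ slightly, we obtain $(y_n(t),e_0)\to e^{-2t}$. Thus $y_n$ does not converge weakly to $y$, although all hypotheses of Theorem \ref{t2} other than \eqref{Gn} hold.

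\appendix
\section{Convex functions}\label{app}

Let $\chi$ be a convex function on $V$ satisfying \eqref{growth}, and let $\chi^*(w)=\sup_v(\lb w,v\rb-\chi(v))$. Then $\chi^{**}=\chi$, and Fenchel's inequality $\chi(v)+\chi^*(w)\ge\lb w,v\rb$ holds, with equality exactly when $w\in\partial\chi(v)$. The map $\partial\chi$ is everywhere defined and onto.

A convex function bounded in modulus by $M$ on a ball of radius $2R$ is $2M/R$-Lipschitz on the concentric ball of radius $R$. So $\chi$ and $\chi^*$ are Lipschitz on bounded sets, with constants depending only on the set and on \eqref{growth}. If $p=q$, every $w\in\partial\chi(v)$ satisfies $\|w\|_*\le C(1+\|v\|^{p-1})$. For the Yosida approximation see \cite[Chapter II]{Br}.

The following is an elementary case of Attouch's theorem \cite{At}.

\begin{Lemma}\label{attouch}
Let $\chi_n$, $\chi$ be convex, vanish at $0$, and satisfy \eqref{growth} with common constants. Suppose that $\partial\chi_n\to\partial\chi$ in the graph sense. Then $\chi_n(v_n)\to\chi(v)$ and $\chi_n^*(w_n)\to\chi^*(w)$ whenever $v_n\to v$ in $V$ and $w_n\to w$ in $V'$.
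\end{Lemma}

\begin{proof}
By the Lipschitz bounds and separability, every subsequence of $\chi_n$ has a further subsequence converging pointwise to some convex $\tilde\chi$. Passing to the limit in the subgradient inequality gives $\partial\chi\subset\partial\tilde\chi$. On each line through $0$, the functions $\chi$ and $\tilde\chi$ therefore have the same derivative a.e. Hence $\tilde\chi=\chi$.

Given $w$, choose $v$ with $w\in\partial\chi(v)$, and choose $\bar w_n\in\partial\chi_n(\bar v_n)$ with $(\bar v_n,\bar w_n)\to(v,w)$. Then
\[
\chi_n^*(\bar w_n)=\lb\bar w_n,\bar v_n\rb-\chi_n(\bar v_n)\to\chi^*(w).
\]
The Lipschitz bounds extend both limits to arbitrary convergent sequences.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} H. Attouch, \emph{Variational Convergence for Functions and Operators}, Pitman, 1984.

\bibitem{BBHT} V. Barbu, Z. Brze\'zniak, E. Hausenblas, L. Tubaro, Existence and convergence results for infinite dimensional nonlinear stochastic equations with multiplicative noise, \emph{Stochastic Process. Appl.} 123 (2013), 934--951. Numbering refers to arXiv:1210.4578.

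\bibitem{BR} V. Barbu, M. R\"ockner, An operatorial approach to stochastic partial differential equations driven by linear multiplicative noise, \emph{J. Eur. Math. Soc.} 17 (2015), 1789--1815.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BE} H. Brezis, I. Ekeland, Un principe variationnel associ\'e \`a certaines \'equations paraboliques, \emph{C. R. Acad. Sci. Paris} 282 (1976), A971--A974, A1197--A1198.

\bibitem{BCF} Z. Brze\'zniak, M. Capi\'nski, F. Flandoli, A convergence result for stochastic partial differential equations, \emph{Stochastics} 24 (1988), 423--445.

\bibitem{CL} A. Cheskidov, X. Liu, Inverse energy cascade and non-uniqueness for the advection-diffusion equation, arXiv:2610.01779.

\bibitem{CT} I. Ciotir, J. M. T\"olle, Nonlinear stochastic partial differential equations with singular diffusivity and gradient Stratonovich noise, arXiv:1507.02576.

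\bibitem{Do} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, \emph{Ann. Inst. H. Poincar\'e B} 13 (1977), 99--125.

\bibitem{Fa} S. Fackler, J.-L. Lions' problem concerning maximal regularity of equations governed by non-autonomous forms, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 699--709.

\bibitem{K1} N. V. Krylov, On the It\^o--Wentzell formula for distribution-valued processes and related topics, \emph{Probab. Theory Related Fields} 150 (2011), 295--319; arXiv:0904.2752.

\bibitem{K2} N. V. Krylov, On an energy equality in the theory of evolution equations, arXiv:1611.09773.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{MMS} A. Menovschikov, A. Molchanova, L. Scarpa, An extended variational theory for nonlinear evolution equations via modular spaces, arXiv:2012.05518.

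\bibitem{Na} B. Nayroles, Deux th\'eor\`emes de minimum pour certains syst\`emes dissipatifs, \emph{C. R. Acad. Sci. Paris} 282 (1976), A1035--A1038.

\bibitem{St} U. Stefanelli, The Brezis--Ekeland principle for doubly nonlinear equations, \emph{SIAM J. Control Optim.} 47 (2008), 1615--1642.

\bibitem{Su} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, \emph{Ann. Probab.} 6 (1978), 19--41.

\bibitem{Vi} A. Visintin, Variational formulation and structural stability of monotone equations, \emph{Calc. Var. Partial Differential Equations} 47 (2013), 273--317.

\end{thebibliography}
\end{document}
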